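\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\e}{\varepsilon}

\title{Isolated orderings on amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated elementary amenable group that has uncountably many left-orderings, one of which is isolated. This answers a question of Rivas--Tessera and Navas. More generally, every left-ordering of a finitely generated amenable group is the restriction of such an isolated ordering on a larger finitely generated amenable group.
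\end{abstract}

\maketitle

\section{Introduction}

By a \emph{left-ordering} of a group $G$ we mean a total ordering that is invariant under left multiplication. Following Sikora \cite{si}, we topologize the set $\LO(G)$ of all left-orderings by declaring open, for each $g\in G$, the set of orderings in which $g$ is positive.

A left-ordering is \emph{isolated} if it is an isolated point of $\LO(G)$, that is, if finitely many inequalities distinguish it from all other left-orderings. As in \cite{i3}, an isolated ordering is called \emph{genuine} when $\LO(G)$ is infinite. The groups with finitely many left-orderings were classified by Tararin, and are all solvable \cite[Theorem 5.2.1]{km}. There are no genuine isolated orderings on free products \cite{ri}, on closed hyperbolic surface groups \cite{abr}, or on countable virtually solvable groups \cite{rt}.

The first genuine isolated orderings were found on the braid groups \cite{dd}. Others come from Dehornoy-like orderings \cite{i1,n2}, triangular presentations \cite{de}, amalgamated free products \cite{i2,i3}, and actions of free groups on the circle \cite{mmrt,mr,su}. To our knowledge, all of these groups contain non-abelian free subgroups. Rivas and Tessera asked whether Tararin's groups are the only amenable groups with an isolated ordering, and their theorem says that this is so for countable virtually solvable groups \cite{rt}. Navas put the problem on his list of open questions in the following form \cite[Question 5]{n3}: does some finitely generated amenable group have an isolated ordering inside an infinite space of left-orderings?

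In this paper we show that the answer is yes. In fact such a group can contain any prescribed finitely generated amenable left-ordered group.

\begin{theorem}\label{theorem:main}
Let $P$ be a finitely generated amenable group with a left-ordering $<_P$. Then $P$ embeds in a finitely generated amenable group $G$ with a left-ordering $<_G$ such that:
\begin{enumerate}
\item $<_G$ is isolated, and extends $<_P$.
\item $<_G$ is discrete, that is, it has a minimal positive element.
\item $G$ has a normal subgroup $\Gamma$ with $G/\Gamma\cong\Z^2$. In particular $\LO(G)$ is uncountable, so $<_G$ is genuine.
\item If $P$ is solvable, then $\Gamma$ is locally solvable, so $G$ is elementary amenable.
\end{enumerate}
\end{theorem}

The case $P=\{1\}$ already answers the question. By \cite{rt}, ``locally solvable'' cannot be improved to ``solvable'' in (4).

The proof produces an action of $G$ on an ordered set $X$ with two properties. First, the action is rigid: every left-ordering close to $<_G$ comes from a cut of $X$. This is enforced by relations of the form $vuv^{-1}=u^{-1}$, which record the ordering of $X$ in the group law. Second, one cut $\xi$ has infinite cyclic stabilizer $\langle b\rangle$, and $b$ moves all other nearby cuts upward. If we declare $b$ to be \emph{negative}, then $\xi$ is the only nearby cut that can give the right sign to $b$.

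The difficulty is to have both properties in an amenable group. We build $\Gamma$ in stages from iterated wreath products. Each stage contains a free action of all earlier stages, which makes the stabilizer of $\xi$ in $\Gamma$ trivial. The stages are shifted by an automorphism $\tau$, which gives finite generation and lets finitely many inequalities control all stages at once.

\begin{remark}
Several ingredients have earlier sources. The relations $vuv^{-1}=u^{-1}$ are those of Tararin's groups. Lexicographic actions of wreath products go back to Plante \cite{pl}; see also \cite{bmrt,rt}. Reversing the sign of an element at a parabolic fixed point is the mechanism behind the ordering of \cite{dd} on the $3$-strand braid group and the examples of \cite{mr}, and the link between isolated orderings and rigid actions is made in general in \cite{mr}. An inductive construction that inserts new points into the gaps of an ordered set appears in \cite{i3}. The proof below does not use any result of these papers.
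\end{remark}

We do not know whether the positive cone of $<_G$ is finitely generated as a semigroup, or whether there is a finitely presented example.

\section{Construction of the group}

Ordered sets are totally ordered, and groups act on the left. A subset $C$ of an ordered set is a \emph{lower set} if $x\le y\in C$ implies $x\in C$. The lower sets are totally ordered by inclusion.

We use two constructions on ordered sets. The first is responsible for rigidity. For an ordered set $\Lambda$, put
\[ V(\Lambda)=\langle\, v_x\ (x\in\Lambda)\mid v_yv_xv_y^{-1}=v_x^{-1}\ \ (x<y)\,\rangle .\]
This is a direct limit of iterated semidirect products of copies of $\Z$. So each $u\neq1$ is uniquely $v_{x_1}^{n_1}\cdots v_{x_l}^{n_l}$ with $x_1>\dots>x_l$ and all $n_i\ne0$. We call $x_1$ the \emph{top} of $u$, and say that $u$ is positive if $n_1>0$. This defines a left-ordering of $V(\Lambda)$, and an increasing injection of ordered sets induces an order-preserving embedding of groups. If $C$ is a lower set then $V(C)$ is a convex normal subgroup. The elements $v_x^2$ generate an abelian normal subgroup with quotient of exponent two, so $V(\Lambda)$ is metabelian. When we view $V(\Lambda)$ as an ordered set, we write $o$ for its identity element.

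\begin{lemma}\label{lemma:flip}
Suppose $V(\Lambda)$ acts by increasing bijections on an ordered set, and $A$ is a point with $v_xA>A$ for all $x\in\Lambda$. Then $uA>A$ for every positive $u\in V(\Lambda)$.
\end{lemma}
\begin{proof}
Write $u=v_y^nu'$, where $n>0$ and $u'$ is a word in the $v_x$ with $x<y$. It suffices to show $u'A>v_y^{-1}A$. The element $w=u'^2$ is a product of the commuting elements $v_x^{\pm2}$ $(x<y)$, so $v_ywv_y^{-1}=w^{-1}$. If $u'A\le v_y^{-1}A$, then $wA<v_y^{-1}A<A$. Hence $wv_y^{-1}A<wA<v_y^{-1}A$. On the other hand $wv_y^{-1}A=v_y^{-1}w^{-1}A>v_y^{-1}A$, a contradiction.
\end{proof}

The second construction provides room for the element $b$. For a set $Y$, let $\Z[Y]$ be the free abelian group with basis $\{\delta_y\}_{y\in Y}$. If $Y$ is ordered, the \emph{top ordering} (resp.\ \emph{bottom ordering}) of $\Z[Y]$ gives a non-zero element the sign of its coefficient at the largest (resp.\ smallest) point of its support. Put $T(Y)=\Z[\Z[Y]]$, write $\langle\beta\rangle$ for the basis element indexed by $\beta\in\Z[Y]$, and put $[y]=\langle-\delta_y\rangle$. If $Y$ is ordered, we give $\Z[Y]$ the bottom ordering and $T(Y)$ the resulting top ordering. Then $y\mapsto[y]$ is increasing and $0<[y]<\langle0\rangle$. The construction $T$ is functorial for injections, and for increasing injections.

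A \emph{marked set} is a set $\Phi$ with two distinct points $p^-,p^+$. If $\Phi$ is ordered we require $p^-<p^+$. Let $\Phi_0=\{p^-,p^+\}$. For an abelian group $E$ put
\[ T_E(\Phi)=T(E\times\Phi),\qquad\text{marked by }\ p^-=[0,p^-],\quad p^+=\langle0\rangle .\]
Products of ordered sets are ordered lexicographically, with the first factor dominant. With $Y_0=E\times\Phi_0$, the group
\[ \Loc(E)=T(Y_0)\rtimes(\Z[Y_0]\rtimes E) \]
acts on $T_E(\Phi)$ for every $\Phi$, as follows. The group $T(Y_0)$ acts by addition. An element $\beta\in\Z[Y_0]$ acts by the linear map $\rho_\beta\colon\langle\beta'\rangle\mapsto\langle\beta'+\beta\rangle$. An element $e\in E$ acts by the map $s_e$ induced by $(e',\phi)\mapsto(e'+e,\phi)$. These maps are increasing when $E$ is an ordered group and $\Phi$ is ordered. The group $\Aut(E)$ also acts on $T_E(\Phi)$; it fixes the marked points and normalizes $\Loc(E)$. All these actions commute with the maps induced by marked injections $\Phi\to\Phi'$.

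Now we define the stages. Fix a finite generating set $R$ of $P$. The \emph{letters of stage} $j\ge0$ are
\[ d_j,\quad z_j,\quad k_j,\quad r_j\ (r\in R),\quad\text{and, if } j\ge1,\quad h_j .\]
Let $F_m$ be the free group on the letters of stage at most $m$, and let $\tau\colon F_m\to F_{m+2}$ add $2$ to every index. Let $\pi_j\colon F_m\to P$ send $r_j$ to $r$ and kill all other letters. Let $\zeta\colon F_m\to\Z$ send every $z_j$ to $1$ and kill all other letters. For $j\geq i\geq 0$ define $b^i_j\in F_j$ by
\begin{equation}\label{eqn:b}
b^i_i=1,\qquad b^i_j=\begin{cases} b^i_{j-1}h_j & (j>i,\ j\text{ even}),\\ h_jb^i_{j-1} & (j>i,\ j\text{ odd}).\end{cases}
\end{equation}

We construct left-ordered quotients $\Gamma_m$ of $F_m$ by induction on $m$, starting from $\Gamma_{-2}=\Gamma_{-1}=\{1\}$. Suppose that $\Gamma_0\subset\dots\subset\Gamma_{m-1}$ have been constructed. These inclusions are not required to preserve the orderings.

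\begin{definition}
A \emph{tower of height $m$} consists of the following data, where $E_j=\Z[S_j]$ and $E_{-1}=0$.
\begin{itemize}
\item A free (possibly empty) $\Gamma_{j-1}$-set $S_j$, for $0\le j\le m$.
\item A map $\kappa_j\colon E_{j-1}\to\Loc(E_j)$, for $0\le j\le m$.
\item A map $\eta_j\colon E_{j-1}\to\Loc(E_j)$, for $1\le j\le m$, such that $\eta_j(0)=1$ and $\eta_j(\gamma e)=\gamma\eta_j(e)\gamma^{-1}$ for all $\gamma\in\Gamma_{j-2}$.
\end{itemize}
The tower is \emph{ordered} if each $S_j$ is written as $I_j\times\Gamma_{j-1}$ for an ordered set $I_j$. We then give $E_j$ the top ordering.
\end{definition}

Every tower can be ordered. Given a tower and a marked set $\Phi$, put
\[ \Omega_{m+1}=\Phi,\qquad \Omega_j=T_{E_j}(\Omega_{j+1}),\qquad \Omega(\Phi)=\Omega_0 .\]
By functoriality, a bijection of $\Omega_j$ or of $E_j\times\Omega_{j+1}$ induces a bijection of $\Omega(\Phi)$. We let a letter $g$ of stage $j$ act on $\Omega(\Phi)$ as the product of the following commuting bijections.
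\begin{itemize}
\item For each $i$ with $j<i\le m$, the \emph{copy} $g^{(i)}$, induced by the action of $g\in\Gamma_{i-1}$ on $E_i$.
\item If $g=k_j$ or $g=h_j$, the \emph{local part}, induced by the bijection $(e,\omega)\mapsto(e,\kappa_j(e)\omega)$, respectively $(e,\omega)\mapsto(e,\eta_j(e)\omega)$, of $E_{j-1}\times\Omega_j$. For $j=0$ we identify $E_{-1}\times\Omega_0$ with $\Omega_0$.
\end{itemize}
This defines an action of $F_m$ that does not depend on any ordering. It is by increasing maps when the tower and $\Phi$ are ordered. It is also \emph{natural}: it commutes with the maps induced by marked injections $\Phi\to\Phi'$.

One ordered tower plays a special role. In the \emph{main tower}, $S_j=\N\times\Gamma_{j-1}$, where $\N=\{0,1,2,\dots\}$. Put $\e^i_j=\delta_{(i,1)}\in E_j$. The map $\kappa_j$ is constant, with value $s_{\e^j_j}$. To define $\eta_j$, let $0\le i<j$ and put
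\[ \e=\e^i_j,\qquad B=b^i_{j-1}\in\Gamma_{j-1},\qquad y^\pm=(\e,p^\pm). \]
Let $\mu\in\Loc(E_j)$ be the map $\omega\mapsto\rho_{\delta_{y^+}}(\omega+[y^-])$, and set
\begin{equation}\label{eqn:eta}
\eta_j(\e^i_{j-1})=\begin{cases} s_{B^{-1}\e-\e}\circ\mu & (j\text{ even}),\\ \mu\circ s_{\e-B\e} & (j\text{ odd}).\end{cases}
\end{equation}
Extend $\eta_j$ equivariantly to the free $\Gamma_{j-2}$-orbits of these points, and by $1$ elsewhere.

For the main tower and an ordered marked set $\Phi$, put
\[ \Lambda(\Phi)=\Z\times\Omega(\Phi),\qquad t=(0,p^-),\qquad \Lambda_m=\Lambda(\Phi_0). \]
A word $w\in F_m$ acts on $\Lambda(\Phi)$ by $(n,\omega)\mapsto(n+\zeta(w),w\omega)$. Write $\bar w$ for this map and for the induced automorphism of $V(\Lambda(\Phi))$. We let $F_m$ act on the ordered set $V(\Lambda(\Phi))$ by
\[ d_j\cdot u=v_t\,\bar d_j(u),\qquad g\cdot u=\bar g(u)\ \text{ for every other letter } g .\]
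Then $w\cdot u=f(w)\bar w(u)$, where $f(w)=w\cdot o$. By naturality $f(w)$ lies in $V(\Lambda_m)$ and does not depend on $\Phi$. Note that every copy $g^{(i)}$ fixes $t$.

\begin{definition}\label{def:gamma}
$\Gamma_m$ is the quotient of $F_m$ by the normal subgroup of words $w$ such that
\begin{enumerate}
\item[(a)] $w$ acts trivially on $\Omega(\Phi)$, for every tower of height $m$ and every $\Phi$;
\item[(b)] $f(w)=1$ and $\zeta(w)=0$;
\item[(c)] $\pi_j(w)=1$ for all $j\le m$.
\end{enumerate}
\end{definition}

We will often use the following factorization. In a tower of height $m$, a word $w\in F_{m-1}$ acts as
\begin{equation}\label{eqn:factor}
w=w^{\out}\,w^{(m)} .
\end{equation}
Here $w^{\out}$ is the action in the truncated tower of height $m-1$, with $\Phi$ replaced by $T_{E_m}(\Phi)$, and $w^{(m)}$ is induced by the action of $w\in\Gamma_{m-1}$ on $E_m$. Indeed, $w^{(m)}$ comes from a marked bijection of $T_{E_m}(\Phi)$, so by naturality it commutes with the action in the truncated tower. The same formula holds on $V(\Lambda(\Phi))$. It shows that the inclusions $\Lambda_{m-1}\subset\Lambda_m$ and $V(\Lambda_{m-1})\subset V(\Lambda_m)$, induced by $\Phi_0\subset T_{E_m}(\Phi_0)$, are $F_{m-1}$-equivariant.

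The next proposition completes the inductive step.

\begin{proposition}\label{prop:stage}
One can choose left-orderings of the groups $\Gamma_m$ so that the following hold.
\begin{enumerate}
\item The inclusion $F_{m-1}\subset F_m$ induces an injection $\Gamma_{m-1}\to\Gamma_m$.
\item For $m\ge2$, the map $\tau$ induces an order-preserving injection $\Gamma_{m-2}\to\Gamma_m$. There is an increasing injection $\tau\colon\Lambda_{m-2}\to\Lambda_m$ that fixes $t$ and intertwines the actions of $w$ and $\tau(w)$, both on these sets and on $V(\Lambda_{m-2})\to V(\Lambda_m)$.
\item The letters $r_0$ generate a copy of $P$ in $\Gamma_0$, on which the ordering is $<_P$.
\item $\Gamma_m$ is amenable, and is solvable if $P$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume the proposition below $m$.

(1) By (\ref{eqn:factor}), a word that is trivial in $\Gamma_{m-1}$ is trivial in $\Gamma_m$. Consider a tower with $S_m=\Gamma_{m-1}$ in which all $\kappa_j,\eta_j$ have constant value $1$. In it, $w\in F_m$ acts on $E_m$ as the element of $\Gamma_{m-1}$ obtained by killing the letters of stage $m$. So killing these letters defines a retraction $\Gamma_m\to\Gamma_{m-1}$, which proves (1).

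(2) Put $n=m-2$. By induction $\tau\colon\Gamma_{j-1}\to\Gamma_{j+1}$ is an order-preserving injection for $j\le n$. We compare towers of heights $n$ and $n+2$ in both directions.

First take a tower of height $n+2$. The action of $\tau(F_n)$ on $\Omega(\Phi)$ is induced by an action on $E_1\times\Omega_2$ that preserves each $\{e\}\times\Omega_2$. On this set it is the action of $F_n$ in a tower of height $n$. That tower has the sets $S_{j+2}$, viewed as free $\Gamma_{j-1}$-sets through $\tau$, the maps $\kappa_{j+2},\eta_{j+2}$ for $j\ge1$, and $\kappa_0(0)=\kappa_2(e)$. So if $w$ satisfies (a), then so does $\tau(w)$.

Next, say that an ordered tower $(S',\kappa',\eta')$ of height $n+2$ \emph{extends} an ordered tower $(S,\kappa,\eta)$ of height $n$ if there are increasing $\tau$-equivariant injections $S_j\to S'_{j+2}$ under which $\kappa'_{j+2},\eta'_{j+2}$ restrict on $E_{j-1}$ to $\kappa_j,\eta_j$. We then have marked injections $\Omega_j\to\Omega'_{j+2}$, and
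\begin{equation}\label{eqn:shift}
\Omega(\Phi)\to\Omega'(\Phi),\qquad\omega\mapsto[0,[0,\omega]]
\end{equation}
is an injection that intertwines $w$ and $\tau(w)$. It is increasing if $\Phi$ is ordered.

Every ordered tower has an extension. Take $S'_0=S'_1=\emptyset$ and $S'_{j+2}=I_j\times\Gamma_{j+1}$. Extend $\kappa_j$ by $1$. Extend $\eta_j$ equivariantly to the $\Gamma_j$-translates of $E_{j-1}$, and by $1$ elsewhere. This is consistent: if $e,e'\in E_{j-1}$ are non-zero and $\gamma e=e'$ with $\gamma\in\Gamma_j$, then comparing supports gives $\gamma\in\tau(\Gamma_{j-2})$. So if $\tau(w)$ satisfies (a), then so does $w$.

Since $\tau(b^i_j)=b^{i+2}_{j+2}$, the main tower of height $n+2$ extends the main tower of height $n$ through the maps $(i,\gamma)\mapsto(i+2,\tau(\gamma))$. In this case (\ref{eqn:shift}), together with the identity of $\Z$, gives the required map $\tau\colon\Lambda_n\to\Lambda_{n+2}$. In particular $f(\tau(w))=\tau(f(w))$. So $w$ satisfies (b) if and only if $\tau(w)$ does, and the same is clear for (c). Hence $\tau\colon\Gamma_n\to\Gamma_{n+2}$ is well defined and injective.

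We now choose the ordering. The group $\Gamma_m$ acts on the following ordered sets: the sets $\Omega(\Phi)$ with the tower and $\Phi$ ordered, the set $V(\Lambda_m)$, and $P$ through each $\pi_j$. No non-trivial element acts trivially on all of them. Choose a well-ordered family of points in these sets with trivial common stabilizer. Call $\gamma\ne1$ positive if it increases the first point of the family that it moves. For $m\ge2$, each set used for $\Gamma_{m-2}$ has an increasing $\tau$-equivariant injection into a set of this list, as we have just seen. We begin the family for $\Gamma_m$ with the images of the family for $\Gamma_{m-2}$. Then $\tau$ preserves the orderings.

(3) The letters $r_0$ act trivially in every tower of height $0$, so by Definition \ref{def:gamma} they generate a copy of $P$. For $m=0$ we begin the family of points with $1\in P$.

(4) Let $K$ be the kernel of the map $\Gamma_m\to\Gamma_{m-1}\times P\times\Z$ given by the retraction, $\pi_m$ and $\zeta$. For any tower and any $\Phi$, put $Y_j=E_j\times\Omega_{j+1}$ and
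\[ W_{m+1}=\{1\},\qquad W_j=T(Y_j)\rtimes\bigl(\Z[Y_j]\rtimes(W_{j+1}^{E_j}\rtimes E_j)\bigr). \]
The group $W_j$ acts on $\Omega_j$, and $W_0$ has derived length at most $3(m+1)$. The image of $W_0$ contains all local parts and is normalized by all copies. So a word acts as an element of $W_0$ times the product of its copies, and the copies of an element of $K$ are trivial. Thus $K$ embeds in a product of solvable groups of derived length at most $3(m+1)+2$. Hence $K$ is solvable, and (4) follows by induction.
\end{proof}

The following lemma lists the relations that we need. For $j\ge1$ put $c_j=d_j^{-1}d_{j-1}$. Let $Q_m\subset\Gamma_m$ be generated by the elements $z_j,k_j,h_j,r_j,c_j$ with $j\le m$, and let $L_m=\{\bar q(t)\mid q\in Q_m\}$. We put $\Lambda_{-1}=\Z\times\Phi_0$.

\begin{lemma}\label{lemma:rel}
\begin{enumerate}
\item We have $f(q)=1$ for all $q\in Q_m$, and $z_m$ commutes with $Q_m$.
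\item The assignment $v_{\bar q(t)}\mapsto qd_mq^{-1}$ $(q\in Q_m)$ identifies $V(L_m)$ with a subgroup of $\Gamma_m$, on which $f$ is the identity map. Moreover $\Gamma_m=V(L_m)Q_m$.
\item For $m\geq1$, the element $h_m$ commutes with $\Gamma_{m-2}$ and fixes $\Lambda_{m-2}$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $f(c_j)=1$ because $f(d_j)=f(d_{j-1})=v_t$. So each $q\in Q_m$ acts on $V(\Lambda_m)$ as $\bar q$. The letter $z_m$ acts trivially in every tower of height $m$, is killed by all $\pi_j$, and acts on $\Lambda_m$ by translating the first coordinate. Hence it commutes with $Q_m$.

(2) Every word in the normal closure of $d_m$ satisfies (a), (c) and $\zeta=0$. So $f$ is an injective homomorphism on this normal closure, and $f(qd_mq^{-1})=v_{\bar q(t)}$. The last assertion holds because $d_m$ and $Q_m$ generate $\Gamma_m$.

(3) In a tower of height $m$, the letter $h_m$ acts through a bijection of $\Omega_{m-1}$. This bijection is marked, since $\eta_m(0)=1$. So $h_m$ fixes $\Lambda_{m-2}$ pointwise. For $w\in F_{m-2}$, two applications of (\ref{eqn:factor}) give $w=w^{\out}w^{(m-1)}w^{(m)}$, where $w^{\out}$ now refers to height $m-2$. By naturality $h_m$ commutes with $w^{\out}$, both on $\Omega(\Phi)$ and on $V(\Lambda_m)$. It commutes with $w^{(m-1)}w^{(m)}$ because $\eta_m$ is equivariant.
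\end{proof}

We now pass to the limit. The injections $\tau$ commute with the inclusions, so they define injective self-maps of $\bigcup_m\Gamma_m$ and $\bigcup_m\Lambda_m$. Let $\Gamma$ and $\Lambda$ be the direct limits under iteration of $\tau$. Then $\tau$ becomes an increasing bijection of $\Lambda$ that fixes $t$. The group $\Gamma$ acts on $\Lambda$ and on $V(\Lambda)$, and conjugation by $\tau$ adds $2$ to the index of each letter. Put
\[ \Gamma_{\le m}=\bigcup_{n\ge0}\tau^{-n}\Gamma_{m+2n}\tau^n,\qquad \Lambda_{\le m}=\bigcup_{n\ge0}\tau^{-n}\Lambda_{m+2n}. \]
These exhaust $\Gamma$ and $\Lambda$, and $\Gamma_{\le m}$ preserves $\Lambda_{\le m}$. By Lemma \ref{lemma:rel} (3), $h_m$ commutes with $\Gamma_{\le m-2}$ and fixes $\Lambda_{\le m-2}$ pointwise. From now on we omit the bar when an element acts on $\Lambda$, and we write $b_m=b^0_m$.

\begin{lemma}\label{lemma:limit}
For $x\in\Lambda$ and $\gamma\in\Gamma$, the sequences $b_m^{\pm1}x$ and $b_m^{\pm1}\gamma b_m^{\mp1}$ are eventually constant. Hence $b=\lim b_m$ is an increasing bijection of $\Lambda$, whose action on $V(\Lambda)$ by automorphisms normalizes that of $\Gamma$. Moreover $b\tau b^{-1}\tau^{-1}=h_3h_1h_2h_3^{-1}$.
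\end{lemma}
\begin{proof}
Let $x\in\Lambda_{\le m-1}$ with $m$ odd, so that $b_mx\in\Lambda_{\le m}$. By (\ref{eqn:b}), for $m'>m$ the element $b_{m'}$ arises from $b_m$ by multiplying on the right by $h_{m+1},h_{m+3},\dots$, which fix $x$, and on the left by $h_{m+2},h_{m+4},\dots$, which fix $b_mx$. So $b_{m'}x=b_mx$. The argument for $b_m^{-1}$ is the same with $m$ even, and the argument for conjugation is identical.

We have $\tau b\tau^{-1}=\lim b^2_m$. For $m\ge3$,
\[ b^0_m(b^2_m)^{-1}=(\cdots h_7h_5h_3)\,h_1h_2\,(\cdots h_7h_5h_3)^{-1}=h_3h_1h_2h_3^{-1}, \]
because $h_5,h_7,\dots$ commute with $\Gamma_3$.
\end{proof}

We define $G$ to be the subgroup of $V(\Lambda)\rtimes\Aut(\Lambda,<)$ generated by $\tau$, $b$ and the image of $\Gamma$. It acts on $\Lambda$ and on the ordered set $V(\Lambda)$. By Lemma \ref{lemma:limit}, every element of $G$ has the form $\gamma\tau^nb^l$ with $\gamma\in\Gamma$. The group $G$ is generated by $\tau$, $b$ and the finitely many letters of stage at most $2$.

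\section{Construction of the isolated ordering}

We first find a cut of $\Lambda$ with stabilizer $\langle b\rangle$. For a sequence $\mathbf e=(e_0,\dots,e_m)$ with $e_j\in E_j$, define an increasing map $\iota_{\mathbf e}\colon\Phi\to\Lambda(\Phi)$ by
\[ \iota_{\mathbf e}(\phi)=\bigl(0,[e_0,[e_1,\dots,[e_m,\phi]\dots]]\bigr). \]
Write $\iota_m$ for this map when $\mathbf e=(\e^0_0,\dots,\e^0_m)$. For $j\ge1$ put $a_j^\pm=\iota_{j-1}(p^\pm)\in\Lambda_{j-1}$. Then $a_j^-<a_{j+1}^-<a_{j+1}^+<a_j^+$. Let
\[ C=\{x\in\Lambda\mid x\le a_j^-\text{ for some } j\}. \]

\begin{lemma}\label{lemma:free}
\begin{enumerate}
\item If $x\in\Lambda\setminus C$, then $x\ge a_j^+$ for some $j$.
\item If $\gamma\in\Gamma$ and $\gamma\tau^nC=C$, then $\gamma=1$ and $n=0$. In particular $\Gamma$ embeds in $G$.
\item If $g\in P\subset\Gamma_0$ and $1<_Pg$, then $gC\supsetneq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
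Consider the main tower of height $m$, and points $\phi,\phi'\in\Phi$ strictly between $p^-$ and $p^+$. Naturality, applied to the inclusions of finite marked subsets of $\Phi$, has two consequences.
\begin{itemize}
\item[(i)] For $x\in\Lambda_m$, the relative order of $x$ and $\iota_{\mathbf e}(\phi)$ does not depend on $\phi$.
\item[(ii)] For $w\in F_m$, the relative order of $w\,\iota_{\mathbf e}(\phi)$ and $\iota_{\mathbf e'}(\phi')$ depends on $\phi,\phi'$ only through their relative order.
\end{itemize}
Take $\Phi=T_{E_{m+1}}(\Phi_0)$, so that $\Lambda(\Phi)=\Lambda_{m+1}$. For $0\le 2n\le m$ and $j=m+2-2n$, we have
\[ \tau^na_j^\pm=\iota_{\mathbf e}\bigl([\e^{2n}_{m+1},p^\pm]\bigr),\qquad \mathbf e=(0,\dots,0,\e^{2n}_{2n},\dots,\e^{2n}_m). \]

(1) Choose $n\ge0$ and $m\ge2n$ with $\tau^nx\in\Lambda_m$. By (i), $x$ lies on the same side of $a_j^-$ and of $a_j^+$.

(2) After applying a power of $\tau$, it suffices to treat an equality $\gamma\tau^nC=\tau^{n'}C$ with $\gamma\in\Gamma_m$ and $0\le 2n,2n'\le m$, and to show $\gamma=1$ and $n=n'$. By (\ref{eqn:factor}), the left side separates the two points $\gamma^{\out}\iota_{\mathbf e}([\gamma\e^{2n}_{m+1},p^\pm])$. The right side separates the two points $\iota_{\mathbf e'}([\e^{2n'}_{m+1},p^\pm])$. If $\gamma\e^{2n}_{m+1}\ne\e^{2n'}_{m+1}$, then by (ii) one of these pairs lies entirely below the other, which is impossible. So $\delta_{(2n,\gamma)}=\delta_{(2n',1)}$, as required.

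(3) The element $g$ acts only through its copies, and $g\e^0_1>\e^0_1$ by Proposition \ref{prop:stage} (3). Hence $ga_2^->a_2^+$.
\end{proof}

The next lemma says that $C$ is a parabolic fixed point of $b$. This is the reason for the formula (\ref{eqn:eta}).

\begin{lemma}\label{lemma:parabolic}
For all $j\ge1$ we have $ba_j^-\ge a_{j+1}^-$ and $ba_{j+1}^+\ge a_j^+$. Moreover $bC=C$.
\end{lemma}
\begin{proof}
Fix $j\ge1$ and an ordered marked set $\Phi$, and put $\Psi=T_{E_j}(\Phi)$. We use the notation of (\ref{eqn:eta}) with $i=0$, and write $\eta=\eta_j(\e^0_{j-1})$. For $y\in E_j\times\Phi$ we have
\[ \mu[y]=\langle\delta_{y^+}-\delta_y\rangle+\langle\delta_{y^+}-\delta_{y^-}\rangle . \]
From the definition of the ordering of $\Psi$ we read off
\[ \mu\omega>\omega\ \ (\omega>0),\qquad \mu[y]>[y^-],\qquad \mu[y^+]>p^+,\qquad \mu[y]<[y']\ \ (y^-\le y<y'\le y^+). \]
Let $B=b_{j-1}$ act on $\Psi$ through $E_j$. Put $\theta=B\eta$ if $j$ is even, and $\theta=\eta B$ if $j$ is odd. By (\ref{eqn:eta}), $\theta$ equals $\alpha\mu$ or $\mu\alpha$, where $\alpha$ is induced by an increasing bijection of $E_j\times\Phi$ that fixes $\{\e\}\times\Phi$ pointwise. Therefore
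\begin{equation}\label{eqn:theta}
\begin{gathered}
\theta[\e,\phi]\ge[\e,\phi],\qquad \theta p^-\ge[\e,p^-],\qquad \theta[\e,p^+]\ge p^+,\\
\theta[\e,\phi]<[\e,\phi']\quad(p^-\le\phi<\phi'\le p^+).
\end{gathered}
\end{equation}

We claim that in the main tower of height $j$, for every $\Phi$,
\begin{equation}\label{eqn:claim}
b_j\iota_j(\phi)\ge\iota_j(\phi)\quad(\phi\in\Phi),\qquad b_j\iota_j(\phi)<\iota_j(\phi')\quad(p^-\le\phi<\phi'\le p^+).
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$, with $\Psi$ in place of $\Phi$. For $\psi\in\Psi$ we have $h_j\iota_{j-1}(\psi)=\iota_{j-1}(\eta\psi)$, and (\ref{eqn:factor}) gives
\[ b_j\iota_{j-1}(\psi)=\begin{cases} b_{j-1}^{\out}\,\iota_{j-1}(\theta\psi) & (j\text{ even}),\\ h_j\,b_{j-1}^{\out}\,\iota_{j-1}(B\psi) & (j\text{ odd}).\end{cases} \]
In both cases the induction hypothesis yields
\begin{equation}\label{eqn:lower}
b_j\iota_{j-1}(\psi)\ge\iota_{j-1}(\theta\psi).
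\end{equation}
With $\psi=[\e,\phi]$, this and (\ref{eqn:theta}) give the first half of (\ref{eqn:claim}). For the second half put $\psi'=[\e,\phi']$. If $j$ is even, apply the induction hypothesis to $p^-\le\theta\psi<\psi'\le p^+$. If $j$ is odd, apply it to $p^-\le B\psi<\min(p^+,\eta^{-1}\psi')$, and then apply $h_j$. This proves the claim.

By (\ref{eqn:lower}) and (\ref{eqn:theta}),
\begin{equation}\label{eqn:push}
b_ja_j^-\ge a_{j+1}^-,\qquad b_ja_{j+1}^+\ge a_j^+ .
\end{equation}
The properties of $\mu$ also give $\eta p^\pm\ge p^\pm$, so $h_ja_j^\pm\ge a_j^\pm$. For $i>j$, the element $h_i$ fixes $a_j^\pm$. Thus no $h_i$ with $i>j$ decreases any of the four points $a_j^\pm,a_{j+1}^\pm$. For $m>j$, the element $b_m$ is obtained from $b_j$ by multiplying on both sides by such $h_i$. So (\ref{eqn:push}) holds with $b_m$, and hence with $b$, in place of $b_j$.

In particular $bC\supset C$. For all large $m$, (\ref{eqn:claim}) gives $ba_j^-=b_ma_j^-\le b_ma_{m+1}^-<a_{m+1}^+$. So $ba_j^-\in C$ by Lemma \ref{lemma:free} (1), and $bC=C$.
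\end{proof}

Let $Q\subset G$ be generated by $\tau$, $b$ and all $Q_m$. Its elements act on $V(\Lambda)$ as automorphisms. By Lemma \ref{lemma:rel} (2), each $g\in G$ can be written as
\begin{equation}\label{eqn:normal}
g=\tau^{-n}uq\qquad(u\in V(L_m)\subset\Gamma_m,\ q\in Q),\qquad\text{and then}\quad g\cdot o=\tau^{-n}(u).
\end{equation}
So the orbit $X=G\cdot o$ equals $V(L)$, where $L=\bigcup_{m,n}\tau^{-n}L_m$. The set $L$ contains the points
\[ \ell^-=k_0t=a_1^-,\qquad \ell^+=k_0k_1t=\iota_0\bigl([\delta_{(1,k_0)},p^-]\bigr), \]
and $a_2^+<\ell^+<a_1^+$. It is $G$-invariant because $X$ is. By Lemmas \ref{lemma:free} (1) and \ref{lemma:parabolic},
\begin{equation}\label{eqn:converge}
\{b^n\ell^-\}_{n\ge0}\text{ is cofinal in } C,\qquad \{b^{-n}\ell^+\}_{n\ge0}\text{ is coinitial in }\Lambda\setminus C .
\end{equation}
For a lower set $C'$ of $\Lambda$, let $\xi(C')$ be the lower set of $X$ consisting of all $u\le o$ and all positive $u$ with top in $C'$. Put $\xi=\xi(C)$. By (\ref{eqn:converge}), $\xi(C')\ne\xi$ whenever $C'\ne C$. Also, $\xi$ has no maximum and $X\setminus\xi$ has no minimum.

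\begin{proposition}\label{prop:cut}
\begin{enumerate}
\item The stabilizer of $\xi$ in $G$ is the infinite cyclic group $\langle b\rangle$.
\item If a lower set $\xi'$ of $X$ satisfies $v_{\ell^-}\in\xi'$, $v_{\ell^+}\notin\xi'$ and $b\xi'\subset\xi'$, then $\xi'=\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The element $b$ fixes $\xi$, and has infinite order by (\ref{eqn:converge}). For $g\in G$, the set $g\xi$ is the left translate of $\xi(gC)$ by $g\cdot o\in X$. The stabilizer of $\xi(C')$ under left translations by $X$ is the normal subgroup $V(L\cap C')$. So $g\xi=\xi$ implies $L\cap gC=L\cap C$, and then $gC=C$ by (\ref{eqn:converge}). Writing $g=\gamma\tau^nb^l$, Lemma \ref{lemma:free} (2) gives $g=b^l$.

(2) By (\ref{eqn:converge}), the points $b^nv_{\ell^-}$ are cofinal in $\xi$. They all lie in $\xi'$, so $\xi\subset\xi'$. Similarly, the points $b^{-n}v_{\ell^+}$ are coinitial in $X\setminus\xi$ and none lies in $\xi'$.
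\end{proof}

We can therefore define a left-ordering of $G$ by
\[ 1<_Gg\iff g\xi\supsetneq\xi,\ \text{ or }\ g=b^{-n}\text{ for some } n>0 .\]

Put $z=z_2$. The first coordinate of the sets $\Lambda_m$ defines a first coordinate on $\Lambda$. Each $q\in Q$ adds a constant $\zeta(q)$ to it, where $\zeta(z_j)=1$ and $\zeta(\tau)=\zeta(b)=0$. We record three properties of $<_G$.

\begin{lemma}\label{lemma:ineq}
\begin{enumerate}
\item If $q\in Q$ and $\zeta(q)>0$, then $1<_Gq$.
\item If $g\in G$ and $o\in g\xi$, then $z^{-N}<_Gg$ for some $N>0$.
\item If $g\in G$ and $o\notin g\xi$, then $zg<_Gg<_G1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $qC\supsetneq C$, so $q\xi=\xi(qC)\supsetneq\xi$.

(2) Since $g\xi$ has no maximum, it contains a positive element $u$. For large $N$ we have $u\notin z^{-N}\xi$, so $z^{-N}\xi\subsetneq g\xi$.

(3) Clearly $g\xi\subsetneq\xi$. Since $X\setminus g\xi$ has no minimum, it contains a negative element $u$. The points $z^nu$ are coinitial in $X$, so some $z^nu$ with $n>0$ lies in $g\xi$. It does not lie in $z^ng\xi$. Hence $zg\xi\subsetneq g\xi$.
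\end{proof}

\begin{proposition}\label{prop:isolated}
The ordering $<_G$ is isolated.
\end{proposition}
\begin{proof}
Let $\prec$ be a left-ordering of $G$. We impose on $\prec$ finitely many inequalities, all true for $<_G$, and deduce that $\prec$ equals $<_G$. The group $G$ acts on the ordered set of lower sets of $(G,\prec)$. Consider the lower set
\[ A=\{g\in G\mid g\prec z^{-n}\text{ for all } n\ge0\}. \]

\emph{Step 1: $Q$ fixes $A$.} By Lemma \ref{lemma:limit} we can fix $m$ such that $b_m^{-1}b$ commutes with $z$. Let $\Sigma$ consist of $\tau$, $b_m^{-1}b$, and the finitely many defining generators of $Q_2$. The conjugates of these generators by powers of $\tau$ generate every $Q_j$, so $\Sigma$ generates $Q$. Let $\sigma\in\Sigma$ and $z'=\sigma z\sigma^{-1}$. By Lemma \ref{lemma:rel} (1), $z'$ is $z$ or $z_4$, and in either case commutes with $z$. We require
\[ 1\prec z\prec z'^2,\qquad z'\prec z^2,\qquad z'^{-N}\prec\sigma\prec z'^N . \]
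For large $N$ these hold for $<_G$, by Lemma \ref{lemma:ineq} (1). The first two conditions show that $A$ does not change if $z$ is replaced by $z'$ in its definition. The third shows that $\sigma z^{-n}=z'^{-n}\sigma$ lies between $z'^{-n-N}$ and $z'^{-n+N}$. Hence $\sigma A=A$.

\emph{Step 2: testing membership in $A$.} For any one element $g\in G$, we can ensure
\begin{equation}\label{eqn:test}
g\notin A\iff o\in g\xi
\end{equation}
by imposing at most two inequalities from Lemma \ref{lemma:ineq}. Indeed, $z^{-N}\prec g$ implies $g\notin A$. On the other hand, $zg\prec g\prec1$ implies $z^ng\prec1$ for all $n\ge0$, so $g\in A$. We will impose (\ref{eqn:test}) for four elements.

Let $d=d_2$ and $g_0=(zdz)^{-1}$. The point $g_0^{-1}\cdot o=v_{zt}$ is not in $\xi$. The point $(dg_0)^{-1}\cdot o=z\cdot(v_tv_{dzt}^{-1})$ is negative, because $dzt>t$, so it is in $\xi$. We impose (\ref{eqn:test}) for $g_0$ and $dg_0$. Then $g_0\in A$ and $dg_0\notin A$, and so $dA\supsetneq A$.

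\emph{Step 3: the orbit of $A$ is a copy of $X$.} Every $d_m$ lies in $dQ$, because $c_j\in Q$ for all $j$. So for $q\in Q_m$, Steps 1 and 2 give
\[ qd_mq^{-1}A=qdA\supsetneq qA=A .\]
By Lemmas \ref{lemma:rel} (2) and \ref{lemma:flip}, $uA\supsetneq A$ for every positive $u\in V(L_m)$. If $g$ is written as in (\ref{eqn:normal}), then $gA=\tau^{-n}uA$. Thus $gA$ is larger than, equal to, or smaller than $A$ according as $g\cdot o$ is larger than, equal to, or smaller than $o$. Therefore
\[ \chi(g\cdot o)=gA \]
defines an increasing $G$-equivariant map from $X$ to the lower sets of $(G,\prec)$.

\emph{Step 4: locating the identity.} Put $\xi'=\{u\in X\mid 1\notin\chi(u)\}$. This is a lower set of $X$, and $g\xi'=\{u\in X\mid g\notin\chi(u)\}$. Hence
\begin{equation}\label{eqn:monotone}
g\preceq1\ \Longrightarrow\ g\xi'\subset\xi' .
\end{equation}
Choose $g_\pm\in G$ with $g_\pm\cdot o=v_{\ell^\pm}$, and impose (\ref{eqn:test}) for $g_-^{-1}$ and $g_+^{-1}$. This says that $v_{\ell^-}\in\xi'$ and $v_{\ell^+}\notin\xi'$. Finally we require $b\prec1$. Then $b\xi'\subset\xi'$, so $\xi'=\xi$ by Proposition \ref{prop:cut} (2).

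Now (\ref{eqn:monotone}) shows that $g\xi\supsetneq\xi$ implies $1\prec g$. Also $1\prec b^{-n}$ for $n>0$. So every $<_G$-positive element is $\prec$-positive, and the two orderings coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We have seen that $G$ is finitely generated. It contains $\Gamma$, and hence $P$, by Lemma \ref{lemma:free} (2). The group $\Gamma$ is a directed union of conjugates of the groups $\Gamma_m$. By Proposition \ref{prop:stage} (4) it is amenable, and it is locally solvable if $P$ is solvable. By Lemma \ref{lemma:limit}, $\Gamma$ is normal in $G$, and $G/\Gamma$ is abelian and generated by $\tau$ and $b$. Hence $G$ is amenable and (4) holds.

Suppose $\gamma\tau^nb^l=1$. Then $\gamma\tau^nC=C$, so $\gamma=1$ and $n=0$ by Lemma \ref{lemma:free} (2). Since $b$ has infinite order, $l=0$. Thus $G/\Gamma\cong\Z^2$. Each of the uncountably many orderings of $\Z^2$ combines lexicographically with the restriction of $<_G$ to $\Gamma$, which gives (3).

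The ordering $<_G$ is isolated by Proposition \ref{prop:isolated}. It extends $<_P$ by Lemma \ref{lemma:free} (3), since $P\subset Q$. Its minimal positive element is $b^{-1}$. This proves (1) and (2).
\end{proof}

\begin{remark}
The ordering $<_G$ involves only the main tower. The other towers enter Definition \ref{def:gamma} in order to make $\tau$ a homomorphism. Indeed, the shifted letters act on the main tower of height $m+2$ through towers of height $m$ that are larger than the main one. The alternation of sides in (\ref{eqn:b}) is what makes both $b_m$ and $b_m^{-1}$ converge.
\end{remark}

We end with three instances of the theorem.

\begin{example}
For $P=\{1\}$ we get a (locally solvable)-by-$\Z^2$ group with a genuine isolated ordering. It is generated by the ten elements
\[ \tau,\ b,\ d_0,\ d_1,\ z_0,\ z_1,\ k_0,\ k_1,\ h_1,\ h_2 .\]
If $P$ is any finitely generated solvable group with infinitely many left-orderings, then none of them is isolated \cite{rt}. Nevertheless, each one is the restriction of an isolated ordering of a finitely generated elementary amenable group.

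Finally, let $P$ be the left-orderable group of intermediate growth of Grigorchuk and Mach\`i \cite{gm}. It is amenable, but not elementary amenable \cite{ch}. So Theorem \ref{theorem:main} also gives genuine isolated orderings on finitely generated amenable groups that are not elementary amenable.
\end{example}

\end{document}
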